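\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[pdfborder={0 0 0}]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{lemdef}[thm]{Lemma-Definition}
\newtheorem{prop}[thm]{Proposition}
{\theoremstyle{definition} \newtheorem{rem}[thm]{Remark}}
{\theoremstyle{definition} \newtheorem{defn}[thm]{Definition}}
\numberwithin{equation}{subsection}

\newcommand{\CC}{\mathbb C}
\newcommand{\Sh}{\mathrm{Sh}}
\newcommand{\HC}{\mathrm H_C}
\newcommand{\OC}{\mathcal O(C)}
\newcommand{\Ohol}{\mathcal O_{hol}(\tilde C)}
\newcommand{\Omod}{\mathcal O_{mod}(\tilde C)}
\newcommand{\LL}{\mathbf L}
\newcommand{\II}{\mathfrak I}

\title[An inversion formula for hyperlogarithm functions]{An inversion formula for hyperlogarithm functions\\ on affine complex curves}
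\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For $C$ a smooth affine complex curve, let $A_C$ be the smallest unital algebra of holomorphic functions on the universal cover of $C$ which is closed under integration against regular differentials. Enriquez and Zerbini proved that $A_C$ consists of the moderate growth functions with unipotent monodromy, and that each non-degenerate Maurer-Cartan element identifies it with $\Sh(\mathrm H^1_{\mathrm{dR}}(C))\otimes\OC$, compatibly with monodromy and with several filtrations. We give a short and self-contained proof of these theorems by writing down the inverse of this identification. If $\LL$ is the generating series of the hyperlogarithm functions, then surjectivity reduces to $\LL\LL^{-1}=1$ and injectivity to $\LL^{-1}\LL=1$. The comparison of the filtrations, and the $\pi_1$ de Rham theorem for $C$, are read off from the same formula.
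\end{abstract}
\maketitle

{\small \setcounter{tocdepth}{2}\tableofcontents}

\section{Introduction}

\subsection{The context}\label{sect:context}

On a punctured projective line, the hyperlogarithm functions are linearly independent over the regular functions, and the module which they span is closed under taking primitives (see \cite{Br}, Cor.~5.6). In \cite{EZ}, Enriquez and Zerbini extended this to every smooth affine complex curve, and characterized the resulting algebra by growth and monodromy. Their main results are Theorems A, B and C below.

The proof in \cite{EZ} has four main steps:
\begin{itemize}
\item a Maurer-Cartan element is turned into a Hopf algebra morphism between two shuffle algebras (\S2.2);
\item the restricted dual of the group algebra of $\pi_1$ is computed by means of complete Hopf algebras, and a $\pi_1$ de Rham isomorphism is deduced (\S\S4.2--4.4);
\item this isomorphism is fed into a criterion for comodule algebras, which is proved by passing to associated graded objects (\S4.5 and Appendices A, B);
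\item the filtration by length of iterated integrals is computed by repeated integration by parts, first for special Maurer-Cartan elements and then in general (\S5.1).
\end{itemize}
In the present paper, these four steps are replaced by one formula, which expresses the coefficients of a function in the hyperlogarithm basis in terms of its monodromy (Prop.~\ref{prop:inv}). The formula is checked by direct substitution.

The closest other results are the following. In genus zero, linear independence was derived from monodromy in \cite{MPH}. Differential-algebraic criteria for linear independence are given in \cite{DDMS} and \cite{RR}, \S3.6. Together with integration by parts, they offer another approach to Thm.~A(b) for Maurer-Cartan elements of degree one, but they do not describe the functions with unipotent monodromy. For smooth functions on a manifold, such a description was obtained in \cite{DH}, \S3, by an associated graded argument which takes Chen's $\pi_1$ de Rham theorem (\cite{Ch}) as an input.

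Our formula has two classical models. The first is the device of making a multivalued function on a punctured disc single-valued by applying $\exp(-N\log z/2\pi\mathrm i)$, where $N$ is the logarithm of its monodromy (see \cite{De}, II.5); we use a global, noncommutative version of it. The second is the projection onto coinvariants in the structure theorems for Hopf modules (\cite{Sw}, \S4.1) and for cleft comodule algebras (\cite{DT}), which has the same shape. The change of variables in \S\ref{sect:action} is familiar from Magnus expansions and from the unipotent Riemann-Hilbert problem (compare \cite{H}). No result of these works is used in the proofs.

\subsection{The main results}

\subsubsection{Conventions}

The base field is $\CC$. We fix a smooth connected affine curve $C=\overline C\smallsetminus S$, where $\overline C$ is smooth and projective of genus $g$ and $S$ is finite and nonempty, and a universal cover $p:\tilde C\to C$, with automorphism group $\Gamma$. The spaces $\OC$ and $\Omega(C)$ of regular functions and differentials on $C$ are identified with their pull-backs to $\tilde C$, and $\Ohol$ is the algebra of holomorphic functions on $\tilde C$. The space $\HC:=\Omega(C)/d\OC$ is finite dimensional (see Lem.~\ref{lem:periods}).

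The group $\Gamma$ acts on functions from the right by $f_{|\gamma}(x):=f(\gamma x)$. Let $\II\subset\CC\Gamma$ be the augmentation ideal. A right $\Gamma$-module $M$ is filtered by the submodules
$$
F_nM:=\{f\in M\,|\,f_{|\II^{n+1}}=0\},\qquad n\geq0.
$$
For $V$ a vector space, $\Sh(V)=\oplus_{k\geq0}V^{\otimes k}$ is the Hopf algebra with the shuffle product and the deconcatenation coproduct $a\mapsto a^{(1)}\otimes a^{(2)}$, and $F_n\Sh(V):=\oplus_{k\leq n}V^{\otimes k}$. For every filtration, $F_{-1}:=0$ and $F_\infty:=\cup_nF_n$.

\subsubsection{Maurer-Cartan elements and the algebra $A_C$}

A unital subalgebra $A\subset\Ohol$ is called \emph{stable} if it contains the primitives of $f\omega$ for all $f\in A$ and $\omega\in\Omega(C)$. The intersection of all the stable subalgebras is denoted $A_C$.

Let $\hat T:=\prod_{k\geq0}(\HC^*)^{\otimes k}$ be the completed tensor algebra of $\HC^*$, let $\hat T_{\geq n}$ be the ideal of series without terms of degree $<n$, and let $\hat{\mathfrak g}=\prod_{k\geq1}\mathfrak g_k\subset\hat T$ be the completed free Lie algebra on $\HC^*$. The natural pairing $\langle\,,\rangle$ makes $\hat T$ the dual of $\Sh(\HC)$. The product of $\hat T$ is dual to deconcatenation, and the coproduct $\Delta:\hat T\to\hat T\hat\otimes\hat T$, for which the elements of $\hat{\mathfrak g}$ are primitive, is dual to the shuffle product.

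\begin{defn}
A \emph{Maurer-Cartan element} is a series $J=\sum_{k\geq1}J_k$ with $J_k\in\Omega(C)\otimes\mathfrak g_k$. It is \emph{non-degenerate} if, for each $h\in\HC$, the differential $\langle h,J\rangle\in\Omega(C)$ has class $h$. The set of non-degenerate elements is denoted $\mathrm{MC}_{nd}(C)$.
\end{defn}

For $x_0\in\tilde C$, let $\LL_{J,x_0}:\tilde C\to\hat T$ be the solution of $d\LL=\LL J$ with value $1$ at $x_0$ (see \S\ref{sect:L}). For $a\in\Sh(\HC)$ and $c\in\OC$, set
$$
\tilde f_{J,x_0}(a):=\langle a,\LL_{J,x_0}\rangle\in\Ohol,\qquad f_{J,x_0}(a\otimes c):=c\cdot\tilde f_{J,x_0}(a).
$$

\begin{thmA}[\cite{EZ}; see \S\ref{sect:proofA}]
Let $(J,x_0)\in\mathrm{MC}_{nd}(C)\times\tilde C$.

(a) The image of $\tilde f_{J,x_0}$ is a subalgebra of $\Ohol$ which does not depend on $x_0$.

(b) $f_{J,x_0}$ is an algebra isomorphism from $\Sh(\HC)\otimes\OC$ onto $A_C$.
\end{thmA}

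\subsubsection{Group aspects}\label{sect:group}

Let $(\CC\Gamma)'$ be the algebra of the functions $\phi:\Gamma\to\CC$ whose linear extension to $\CC\Gamma$ kills some power of $\II$. We view a tensor product of spaces of functions as a space of functions of two variables, and we set
\begin{equation}\label{eq:structure}
\Delta_\Gamma(\phi)(\gamma,\gamma'):=\phi(\gamma\gamma'),\qquad \epsilon(\phi):=\phi(1),\qquad \Delta_A(f)(\gamma,x):=f(\gamma x)
\end{equation}
for $\phi\in(\CC\Gamma)'$ and $f\in A_C$. For $a\in\Sh(\HC)$, let $\nu_{J,x_0}(a)$ be the function $\gamma\mapsto\langle a,\LL_{J,x_0}(\gamma x_0)\rangle$.

A \emph{Hopf algebra with comodule algebra} (HACA) consists of a Hopf algebra $O$, an algebra $A$, and a coaction $A\to O\otimes A$ which is an algebra morphism. For example, deconcatenation makes $(\Sh(\HC),\Sh(\HC)\otimes\OC)$ a HACA.

\begin{thmB}[\cite{EZ}; see \S\ref{sect:proofB}]
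The formulas \eqref{eq:structure} make $((\CC\Gamma)',A_C)$ a HACA. For $(J,x_0)\in\mathrm{MC}_{nd}(C)\times\tilde C$, one has an isomorphism of HACAs
$$
(\nu_{J,x_0},f_{J,x_0}):(\Sh(\HC),\Sh(\HC)\otimes\OC)\to((\CC\Gamma)',A_C).
$$
\end{thmB}

In the statement of Thm.~B in \cite{EZ}, the non-degeneracy of $J$ is left implicit. Prop.~\ref{prop:degenerate} determines all the $J$ for which the conclusion holds.

\subsubsection{Comparison of filtrations}

Let $\Omod\subset\Ohol$ be the algebra of functions with moderate growth at the punctures (see Def.~\ref{def:mod}). It is a $\Gamma$-module, and so has a filtration $F_\bullet\Omod$. Two further filtrations of $\Ohol$ are given by
$$
F_0^\delta:=\CC,\qquad F_{n+1}^\delta:=\{f\in\Ohol\,|\,df\in F_n^\delta\cdot\Omega(C)\},\qquad F_n^\mu:=\OC\cdot F_n^\delta,
$$
where a product of two spaces means the span of the products of their elements. The iterated integration map $I_{x_0}:\Sh(\Omega(C))\to\Ohol$ is defined by $I_{x_0}(1)=1$ and $I_{x_0}(a\otimes\omega)=\int_{x_0}I_{x_0}(a)\,\omega$.

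\begin{thmC}[\cite{EZ}; see \S\ref{sect:proofC}]
Let $(J,x_0)\in\mathrm{MC}_{nd}(C)\times\tilde C$.

(a) The following are equalities of algebra filtrations:
\begin{gather}
F_\bullet\Omod=f_{J,x_0}(F_\bullet\Sh(\HC)\otimes\OC)=F_\bullet^\mu,\label{eq:C1}\\
I_{x_0}(F_\bullet\Sh(\Omega(C)))=F_\bullet^\delta=f_{J,x_0}(F_\bullet\Sh(\HC)\otimes\CC+F_{\bullet-1}\Sh(\HC)\otimes\OC).\label{eq:C2}
\end{gather}

(b) $A_C=I_{x_0}(\Sh(\Omega(C)))=F_\infty^\delta=F_\infty^\mu=f_{J,x_0}(\Sh(\HC)\otimes\OC)=F_\infty\Omod$.
\end{thmC}

\subsubsection{The inversion formula}

Write $\LL:=\LL_{J,x_0}$. For suitable generators $\gamma_i$ of $\Gamma$, every element of $\hat T$ is, in a unique way, a noncommutative power series in the elements $\LL(\gamma_ix_0)-1$. Letting these act as $\gamma_i-1$ defines a right action $\star$ of $\hat T$ on $F_\infty\Omod$. If $(t_w)$ is a family of monomials forming a topological basis of $\hat T$ and $(h_w)$ is the dual basis of $\Sh(\HC)$, we show that
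$$
f_{J,x_0}^{-1}(f)=\sum_wh_w\otimes c_w(f),\qquad\text{where}\qquad c_w(f)(x)=\big(f\star(t_w\LL(x)^{-1})\big)(x).
$$
The formula involves only the values of $f$ on the orbit of $x$. It therefore applies to functions on a single orbit as well, where it gives the inverse of $\nu_{J,x_0}$.

\subsection{Organization of the paper}

Part 1 contains the proof. In \S\ref{sect:prelim}, we establish the elementary properties of primitives and periods. The inversion formula is proved in \S\ref{sect:inv}, and Theorems A, B and C are deduced in \S\ref{sect:proofs}. Apart from basic complex analysis, we use three classical facts: meromorphic functions on $\overline C$ are rational; the sections of a line bundle of degree $e>2g-2$ on $\overline C$ form a space of dimension $e+1-g$ (Riemann-Roch); and $\Gamma\simeq\pi_1(C)$ can be generated by $2g+|S|-1$ elements. Part 2 contains two by-products.

\part{The proof of Theorems A, B, C}

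\section{Iterated integrals, moderate growth functions, and periods}\label{sect:prelim}

In \S\ref{sect:delta}, we identify $A_C$ with $F_\infty^\delta$. In \S\ref{sect:mod}, we check that its elements have moderate growth, and in \S\ref{sect:periods}, we construct a basis of $\HC^*$ from periods. This material is standard, and is proved here for completeness.

\subsection{The filtrations $F_\bullet^\delta$ and $F_\bullet^\mu$}\label{sect:delta}

\begin{lem}\label{lem:delta}
Let $n\geq0$ and $x_0\in\tilde C$.

(a) $F_n^\delta=I_{x_0}(F_n\Sh(\Omega(C)))$.

(b) $F_\bullet^\delta$ and $F_\bullet^\mu$ are algebra filtrations, and $F_n^\delta\subset F_n^\mu\subset F_{n+1}^\delta$.

(c) $A_C=F_\infty^\delta$.

(d) $(F_n^\delta)_{|\II}\subset F_{n-1}^\delta$.
\end{lem}

\begin{proof}
(a) follows by induction from $F_{n+1}^\delta=\CC+\int_{x_0}F_n^\delta\cdot\Omega(C)$.

(b) By (a), $F_\bullet^\delta$ is increasing. The inclusion $F_m^\delta F_n^\delta\subset F_{m+n}^\delta$ is clear if $mn=0$. Otherwise it follows by induction on $m+n$ from $d(F_m^\delta F_n^\delta)\subset(F_{m-1}^\delta F_n^\delta+F_m^\delta F_{n-1}^\delta)\cdot\Omega(C)$. The other statements follow, as $\OC$ is a unital algebra contained in $F_1^\delta$.

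(c) $F_\infty^\delta$ is a subalgebra by (b), and it is stable by construction. By induction on $n$, each stable subalgebra contains $F_n^\delta$.

(d) This is clear for $n=0$. Let $n\geq1$, $f\in F_n^\delta$ and $\xi\in\II$. The elements of $\Omega(C)$ are $\Gamma$-invariant, so by induction $d(f_{|\xi})=(df)_{|\xi}\in F_{n-2}^\delta\cdot\Omega(C)$. Therefore $f_{|\xi}\in F_{n-1}^\delta$.
\end{proof}

\subsection{Moderate growth functions}\label{sect:mod}

For each $s\in S$, fix a holomorphic embedding $\varphi_s$ into $\overline C$ of a disc with center $0$ and radius\footnote{Requiring the radius to exceed $1$ keeps the image of the closed unit disc away from the other punctures. For such charts, Def.~\ref{def:mod} is the definition of \cite{EZ}, \S3.1.} $>1$, such that $\varphi_s(0)=s$ and $\varphi_s^{-1}(S)=\{0\}$. An \emph{end chart} is a continuous map $\psi:\{\tau\in\CC\,|\,\Im\tau\geq0\}\to\tilde C$ such that, for some $s\in S$, one has $p(\psi(\tau))=\varphi_s(e^{2\pi\mathrm i\tau})$ for all $\tau$.

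\begin{defn}\label{def:mod}
A function $f\in\Ohol$ belongs to $\Omod$ if for each end chart $\psi$ there is an $N\geq0$ such that $f(\psi(\tau))e^{-N\Im\tau}$ is bounded on every half-strip $|\Re\tau|\leq b$, $\Im\tau\geq0$.
\end{defn}

\begin{lem}\label{lem:mod}
(a) $\Omod$ is a $\Gamma$-stable subalgebra of $\Ohol$, and $\Omod^\Gamma=\OC$.

(b) For $n\geq0$, one has $F_n^\mu\subset F_n\Omod$.
\end{lem}

\begin{proof}
(a) The growth condition is preserved by sums and products, and $\Gamma$ permutes the end charts. An invariant element of $\Ohol$ is a holomorphic function on $C$. Since $|e^{2\pi\mathrm i\tau}|=e^{-2\pi\Im\tau}$, it has moderate growth if and only if it is meromorphic at each point of $S$, i.e. belongs to $\OC$.

(b) Suppose that $d\phi=f\omega$, with $f\in\Omod$ and $\omega\in\Omega(C)$, and let $\psi$ be an end chart. As $\omega$ is meromorphic on $\overline C$, there is an $N\geq0$ such that $(\phi\circ\psi)'(\tau)=O(e^{N\Im\tau})$ on each half-strip. Integration along the segment $[0,\tau]$ gives
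$$
\phi(\psi(\tau))-\phi(\psi(0))=O(|\tau|e^{N\Im\tau})=O(e^{(N+1)\Im\tau})
$$
on the same half-strip. So $\Omod$ is a stable subalgebra, and it contains $F_n^\delta$ by Lem.~\ref{lem:delta}(c). By Lem.~\ref{lem:delta}(d), $F_n^\delta\subset F_n\Omod$, and by (a) the latter space is an $\OC$-module.
\end{proof}

\subsection{Periods}\label{sect:periods}

Set $r:=2g+|S|-1$, and fix generators $\gamma_1,\ldots,\gamma_r$ of $\Gamma$. If $\phi\in\Ohol$ is a primitive of $\omega\in\Omega(C)$, then $\phi_{|\gamma_i}-\phi$ has zero differential, so it is a constant, equal to $\int_x^{\gamma_ix}\omega$ for any $x\in\tilde C$. This constant vanishes if $\omega\in d\OC$. It therefore defines a linear form $t_i\in\HC^*$.

\begin{lem}\label{lem:periods}
$(t_1,\ldots,t_r)$ is a basis of $\HC^*$.
\end{lem}

\begin{proof}
If all the $t_i$ vanish on the class of $\omega$, then $\phi$ is $\Gamma$-invariant. As $\phi\in F_1^\delta$, Lem.~\ref{lem:mod} gives $\phi\in\OC$. So $(t_1,\ldots,t_r):\HC\to\CC^r$ is injective, and it remains to show that $\dim\HC\geq r$.

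Let $N>2g$. By Riemann-Roch, the elements of $\Omega(C)$ with poles of order $\leq N+1$ form a space of dimension $(N+1)|S|+g-1$. The exact ones are the differentials of the elements of $\OC$ with poles of order $\leq N$, so they form a space of dimension $N|S|-g$. The quotient has dimension $r$ and embeds in $\HC$.
\end{proof}

We denote by $(h_1,\ldots,h_r)$ the dual basis of $\HC$. For $w=i_1\ldots i_k$ a word of length $|w|=k\geq0$ in the letters $1,\ldots,r$, we set
$$
t_w:=t_{i_1}\cdots t_{i_k}\in\hat T,\quad h_w:=h_{i_1}\otimes\cdots\otimes h_{i_k}\in\Sh(\HC),\quad \xi_w:=(\gamma_{i_1}-1)\cdots(\gamma_{i_k}-1)\in\II^k.
$$

\section{The inversion formula}\label{sect:inv}

Until the end of \S\ref{sect:proofs}, we fix $(J,x_0)\in\mathrm{MC}_{nd}(C)\times\tilde C$. We compute the monodromy of $\LL_{J,x_0}$ in \S\ref{sect:L}, use it to construct the action $\star$ in \S\ref{sect:action}, and prove the formula in \S\ref{sect:formula}.

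\subsection{The series $\LL$ and its monodromy}\label{sect:L}

For a function $\mathbf K:\tilde C\to\hat T$ with homogeneous components $\mathbf K_n$, the equation $d\mathbf K=\mathbf KJ$ reads
\begin{equation}\label{eq:rec}
d\mathbf K_n=\mathbf K_{n-1}J_1+\cdots+\mathbf K_0J_n\qquad(n\geq0).
\end{equation}
As $\tilde C$ is a simply connected Riemann surface, this recursion has exactly one solution with a prescribed value at a prescribed point, and this solution is holomorphic. This defines $\LL:=\LL_{J,x_0}$, whose term of degree $0$ is $1$. We write
$$
\LL=\sum_wL_wt_w,\qquad\text{so that}\qquad L_w=\tilde f_{J,x_0}(h_w),
$$
and we define a linear map $\rho:\CC\Gamma\to\hat T$ by $\rho(\gamma):=\LL(\gamma x_0)$.

\begin{lem}\label{lem:L}
(a) $L_w\in F_{|w|}^\delta$ for each word $w$.

(b) $\tilde f_{J,x_0}$ is an algebra morphism, and therefore so are $f_{J,x_0}$ and $\nu_{J,x_0}$.

(c) For $\gamma\in\Gamma$ and $x\in\tilde C$, one has $\LL(\gamma x)=\rho(\gamma)\LL(x)$. The map $\rho$ is an algebra morphism, and $\rho(\II^n)\subset\hat T_{\geq n}$ for $n\geq0$.

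(d) $\rho(\gamma_i)-1\in t_i+\hat T_{\geq2}$ for $i=1,\ldots,r$.
\end{lem}

\begin{proof}
(a) follows from \eqref{eq:rec} by induction on $|w|$.

(b) Since $\Delta J=J\otimes1+1\otimes J$, both $\Delta\LL$ and $\LL\otimes\LL$ solve $d\mathbf K=\mathbf K\cdot\Delta J$ and have value $1\otimes1$ at $x_0$. They agree by induction on the degree, as in \eqref{eq:rec}. The statement follows, as $\Delta$ is dual to the shuffle product.

(c) As $J$ is $\Gamma$-invariant, both $\LL_{|\gamma}$ and $\rho(\gamma)\LL$ solve \eqref{eq:rec}. They agree at $x_0$, so they are equal. Evaluation at $\gamma'x_0$ gives $\rho(\gamma\gamma')=\rho(\gamma)\rho(\gamma')$. Finally $\rho(\II)\subset\hat T_{\geq1}$, since each $\rho(\gamma)$ has constant term $1$.

(d) For $h\in\HC$, \eqref{eq:rec} and the non-degeneracy of $J$ give $\langle h,\rho(\gamma_i)\rangle=\int_{x_0}^{\gamma_ix_0}\langle h,J\rangle=t_i(h)$.
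\end{proof}

\subsection{An action of $\hat T$ on functions with unipotent monodromy}\label{sect:action}

Let $X\subset\tilde C$ be a nonempty $\Gamma$-stable subset, and let $R$ be a $\Gamma$-stable algebra of functions $X\to\CC$ containing the restrictions of all the $L_w$, which are again denoted $L_w$. We will need two cases: $R=\Omod$, which is allowed by Lems.~\ref{lem:mod} and \ref{lem:L}(a), and the algebra of all functions on the orbit $\Gamma x_0$.

By Lem.~\ref{lem:L}(c),(d), one has $\rho(\xi_w)\in t_w+\hat T_{\geq|w|+1}$. Solving degree by degree, one sees that each $u\in\hat T$ has a unique expansion
\begin{equation}\label{eq:expansion}
u=\sum_wu_w\,\rho(\xi_w),\qquad u_w\in\CC,
\end{equation}
and that if $u\in\hat T_{\geq n}$, then $u_w=0$ for $|w|<n$.

\begin{lemdef}\label{lem:action}
The formula $f\star u:=\sum_wu_w\,f_{|\xi_w}$ defines a right action of the algebra $\hat T$ on the vector space $F_\infty R$. It has the following properties.

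(a) $f\star\rho(\gamma_i)=f_{|\gamma_i}$ for $i=1,\ldots,r$.

(b) $f\star\hat T_{\geq n}\subset f_{|\II^n}$ for $n\geq0$. In particular, $\hat T_{\geq n+1}$ acts by zero on $F_nR$.

(c) If $c\in R^\Gamma$ and $v$ is a word, then $cL_v\in F_{|v|}R$, and $(cL_v)\star u=c\,\langle h_v,u\LL\rangle$ for all $u\in\hat T$.
\end{lemdef}

\begin{proof}
If $f\in F_nR$, then only the words of length $\leq n$ contribute to $f\star u$, which lies in $F_nR$. As $\xi_v\xi_w=\xi_{vw}$, expansions of the form \eqref{eq:expansion} are multiplied by concatenating words, so $(f\star u)\star u'=\sum_{v,w}u_vu'_w\,f_{|\xi_{vw}}=f\star(uu')$. Clearly $f\star1=f$.

Statement (a) holds because the expansion of $\rho(\gamma_i)$ is $\rho(\xi_\emptyset)+\rho(\xi_i)$, and (b) holds because $\xi_w\in\II^n$ for $|w|\geq n$. By Lem.~\ref{lem:L}(c), one has $(cL_v)_{|\xi}=c\,\langle h_v,\rho(\xi)\LL\rangle$ for any $\xi\in\CC\Gamma$. This vanishes for $\xi\in\II^{|v|+1}$, which is the first part of (c). For the second part, take $\xi=\xi_w$, multiply by $u_w$ and sum over $w$.
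\end{proof}

\subsection{The coefficients of a function with unipotent monodromy}\label{sect:formula}

For $f\in F_\infty R$ and $w$ a word, define a function $c_w(f)$ on $X$ by
\begin{equation}\label{eq:cw}
c_w(f)(x):=\big(f\star(t_w\LL(x)^{-1})\big)(x).
\end{equation}
Here one first fixes $x$, then acts on $f$ by the element $t_w\LL(x)^{-1}$ of $\hat T$, and finally evaluates the resulting function at $x$. By Lem.-Def.~\ref{lem:action}(b), if $f\in F_nR$, then
\begin{equation}\label{eq:top}
c_w(f)=0\quad\text{for }|w|>n,\qquad c_w(f)=f\star t_w\in f_{|\II^n}\quad\text{for }|w|=n.
\end{equation}

\begin{prop}\label{prop:inv}
For $0\leq n\leq\infty$, the map
$$
F_n\Sh(\HC)\otimes R^\Gamma\to F_nR,\qquad h_w\otimes c\mapsto cL_w,
$$
is bijective, with inverse $f\mapsto\sum_wh_w\otimes c_w(f)$.
\end{prop}

\begin{proof}
It suffices to treat finite $n$. The first map is well-defined by Lem.-Def.~\ref{lem:action}(c).

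Let $f\in F_nR$, and let us show that $c_w(f)\in R^\Gamma$. Write $\LL^{-1}=\sum_{k\geq0}(1-\LL)^k=\sum_v\bar L_vt_v$. Each $\bar L_v$ is a polynomial in the coefficients of $\LL$, so it lies in $R$. Therefore $c_w(f)=\sum_{|v|\leq n}\bar L_v\cdot(f\star t_{wv})$ lies in $R$. Moreover,
\begin{align*}
c_w(f)(\gamma_ix)&=\big(f\star(t_w\LL(x)^{-1}\rho(\gamma_i)^{-1})\big)(\gamma_ix)\\
&=\big(f\star(t_w\LL(x)^{-1}\rho(\gamma_i)^{-1}\rho(\gamma_i))\big)(x)=c_w(f)(x),
\end{align*}
where the first equality uses Lem.~\ref{lem:L}(c) and the second uses Lem.-Def.~\ref{lem:action}(a). As the $\gamma_i$ generate $\Gamma$, the function $c_w(f)$ is invariant. In view of \eqref{eq:top}, the second map is well-defined.

It remains to compose the two maps. For $f\in F_nR$, one has $f\star\hat T_{\geq n+1}=0$, so that
$$
\sum_{|w|\leq n}L_w(x)\,c_w(f)(x)=\big(f\star(\LL(x)\LL(x)^{-1})\big)(x)=f(x).
$$
For $c\in R^\Gamma$ and $|v|\leq n$, Lem.-Def.~\ref{lem:action}(c) gives
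\[
c_w(cL_v)(x)=c(x)\,\langle h_v,t_w\LL(x)^{-1}\LL(x)\rangle=\delta_{v,w}\,c(x).\qedhere
\]
\end{proof}

\begin{rem}
Let $C=\CC^\times$, $\tilde C=\CC$, $p(\tau)=e^{2\pi\mathrm i\tau}$, $\gamma_1(\tau)=\tau+1$, $x_0=0$ and $J=d\tau\otimes t_1$. Then $\LL=e^{\tau t_1}$, and $t_1$ acts as the logarithm $N$ of the monodromy. Prop.~\ref{prop:inv} becomes the classical expansion $f=\sum_kc_k\tau^k/k!$, whose single-valued coefficients are $c_k=\sum_j(-\tau)^jN^{k+j}(f)/j!$.
\end{rem}

\section{Proof of Theorems A, B, C}\label{sect:proofs}

Theorems C and A come from Prop.~\ref{prop:inv} for $X=\tilde C$, and Theorem B requires in addition the case $X=\Gamma x_0$.

\subsection{Proof of Theorem C}\label{sect:proofC}

Take $R=\Omod$, so that $R^\Gamma=\OC$ by Lem.~\ref{lem:mod}(a). For $n\geq0$, one has
$$
F_n\Omod=f_{J,x_0}(F_n\Sh(\HC)\otimes\OC)\subset F_n^\mu\subset F_n\Omod,
$$
by Prop.~\ref{prop:inv}, Lem.~\ref{lem:L}(a) and Lem.~\ref{lem:mod}(b) respectively. This proves \eqref{eq:C1}.

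The first equality of \eqref{eq:C2} is Lem.~\ref{lem:delta}(a). The second one says that
\begin{equation}\label{eq:delta}
F_n^\delta=\sum_{|w|=n}\CC\,L_w+\sum_{|w|<n}\OC\,L_w.
\end{equation}
The inclusion $\supset$ follows from Lem.~\ref{lem:L}(a) and $F_{n-1}^\mu\subset F_n^\delta$. Conversely, let $f\in F_n^\delta$. Then $f\in F_n\Omod$, so $f=\sum_{|w|\leq n}c_w(f)L_w$ with $c_w(f)\in\OC$. For $|w|=n$, \eqref{eq:top} and Lem.~\ref{lem:delta}(d) give $c_w(f)\in f_{|\II^n}\subset F_0^\delta=\CC$. This proves \eqref{eq:delta}.

The filtrations in \eqref{eq:C1} and \eqref{eq:C2} are algebra filtrations by Lem.~\ref{lem:delta}(b), which completes (a). Statement (b) follows by taking unions over $n$ and using Lem.~\ref{lem:delta}(b),(c). \qed

\subsection{Proof of Theorem A}\label{sect:proofA}

(a) The image of $\tilde f_{J,x_0}$ is a subalgebra by Lem.~\ref{lem:L}(b). For $x_1\in\tilde C$, the solutions $\LL_{J,x_0}$ and $\LL_{J,x_0}(x_1)\LL_{J,x_1}$ of \eqref{eq:rec} agree at $x_1$, so they are equal. Hence
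$$
\tilde f_{J,x_0}(a)=\langle a^{(1)},\LL_{J,x_0}(x_1)\rangle\,\tilde f_{J,x_1}(a^{(2)})
$$
for $a\in\Sh(\HC)$. Thus $\mathrm{im}(\tilde f_{J,x_0})\subset\mathrm{im}(\tilde f_{J,x_1})$, and equality holds by symmetry.

(b) $f_{J,x_0}$ is an algebra morphism by Lem.~\ref{lem:L}(b). It is injective by Prop.~\ref{prop:inv} for $R=\Omod$, and its image is $A_C$ by Thm.~C(b). \qed

\subsection{Proof of Theorem B}\label{sect:proofB}

Identify $\Gamma$ with $X=\Gamma x_0$ by $\gamma\mapsto\gamma x_0$, and let $R$ be the algebra of all functions on $X$. Then $R^\Gamma=\CC$. For $\phi\in R$, extended linearly to $\CC\Gamma$, one has $\phi_{|\xi}(\gamma)=\phi(\xi\gamma)$. As $\II^{n+1}$ is an ideal, $F_nR$ is therefore the space of functions which kill $\II^{n+1}$, and $F_\infty R=(\CC\Gamma)'$. The map of Prop.~\ref{prop:inv} is now $\nu:=\nu_{J,x_0}$. By Lem.~\ref{lem:L}(b), $\nu$ is thus an algebra isomorphism $\Sh(\HC)\to(\CC\Gamma)'$.

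Pairing the identity $\LL(\gamma x)=\rho(\gamma)\LL(x)$ with $a\in\Sh(\HC)$ and multiplying by $c\in\OC$, one gets
$$
f_{J,x_0}(a\otimes c)(\gamma x)=\nu(a^{(1)})(\gamma)\cdot f_{J,x_0}(a^{(2)}\otimes c)(x),
$$
that is, $\Delta_A(f_{J,x_0}(a\otimes c))=\nu(a^{(1)})\otimes f_{J,x_0}(a^{(2)}\otimes c)$. The case $c=1$, $x=\gamma'x_0$ gives $\Delta_\Gamma(\nu(a))=\nu(a^{(1)})\otimes\nu(a^{(2)})$. Finally, $\epsilon(\nu(a))=\langle a,1\rangle$ is the counit of $a$.

So the maps \eqref{eq:structure} are obtained from the coproduct, counit and coaction of the HACA $(\Sh(\HC),\Sh(\HC)\otimes\OC)$ by transport along the algebra isomorphisms $\nu$ and $f_{J,x_0}$. The antipode is transported with them, being determined by the bialgebra structure. This proves both statements of Thm.~B. \qed

\part{Complementary results}

\section{Two consequences of the proof}

In \S\ref{sect:char}, we describe $F_\bullet^\delta$ in terms of monodromy. In \S\ref{sect:deg}, we examine the role of the non-degeneracy assumption.

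\subsection{The filtration $F_\bullet^\delta$ and monodromy}\label{sect:char}

\begin{prop}
For $n\geq0$, one has $F_n^\delta=\{f\in\Omod\,|\,f_{|\II^n}\subset\CC\}$.
\end{prop}

\begin{proof}
The inclusion $\subset$ follows from Lems.~\ref{lem:delta}(d) and \ref{lem:mod}(b). For the converse, choose $x_0$ and a non-degenerate $J$, for instance $\sum_i\omega_i\otimes t_i$ with $\omega_i$ of class $h_i$. If $f\in\Omod$ and $f_{|\II^n}\subset\CC$, then $f\in F_n\Omod$, and $c_w(f)$ is constant for $|w|=n$ by \eqref{eq:top}. Then $f\in F_n^\delta$ by Prop.~\ref{prop:inv} and \eqref{eq:delta}.
\end{proof}

\subsection{Arbitrary Maurer-Cartan elements}\label{sect:deg}

For any Maurer-Cartan element $J$, let $\bar J$ be the endomorphism of $\HC$ which takes $h$ to the class of $\langle h,J\rangle$. Thus $J$ is non-degenerate exactly when $\bar J=\mathrm{id}$.

\begin{prop}\label{prop:degenerate}
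If $\bar J$ is invertible, then the conclusions of Theorems A, B and C hold for $J$. Otherwise, neither $f_{J,x_0}$ nor $\nu_{J,x_0}$ is injective.
\end{prop}

\begin{proof}
Non-degeneracy was used only in Lem.~\ref{lem:L}(d), whose proof gives in general $\rho(\gamma_i)-1\in t_i\circ\bar J+\hat T_{\geq2}$. If $\bar J$ is invertible, the $t_i\circ\bar J$ form a basis of $\HC^*$, so the degree $k$ terms of the $\rho(\xi_w)$ with $|w|=k$ form a basis of $(\HC^*)^{\otimes k}$. This is all that \eqref{eq:expansion} requires, and the rest of the proof is unchanged.

If $\bar J(h)=0$ with $h\neq0$, then $\langle h,J\rangle=dc$ for some $c\in\OC$ with $c(x_0)=0$, and $\tilde f_{J,x_0}(h)=c$. Hence $f_{J,x_0}(h\otimes1-1\otimes c)=0$ and $\nu_{J,x_0}(h)=0$.
\end{proof}

\end{document}
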